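# On the Number of Recovery Rounds of Locally Repairable Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear locally repairable codes (LRC) that recover any $t$ erasures within $\ell$ rounds. In each round, an erased symbol may be computed from at most $r$ symbols known at the start of that round. One round is parallel recovery, and $t$ rounds is sequential recovery. The optimal rate has been known only at the sequential end.

We prove that for all $t$ and $\ell$, and all sufficiently large $r$, the optimal rate is $1-(\sqrt{24}\,t^{1/(2\ell)}+O(1))/r$, where the $O(1)$ term is bounded by an absolute constant. For small redundancy we find the coefficient of $1/r$ exactly. This reveals a threshold: codes with redundancy $f/r$ need $t/2$ rounds if $f<3$, while about $\log_2t$ rounds suffice if $f=3$. The bounds hold over every field, and the matching codes can be taken binary.

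## I. Introduction

In a distributed storage system, a code with locality $r$ allows a failed node to be rebuilt from $r$ other nodes [1]. When $t$ nodes fail together, two strategies are commonly compared [2]. In *parallel* recovery, each failed node reads only surviving nodes. In *sequential* recovery, it may also read nodes rebuilt earlier.

Song, Cai and Yuen [3] found the optimal rate of sequential recovery for $t=3$ and conjectured its form for general $t$. Balaji, Kini and Kumar [4] proved the conjecture for $r\ge3$. For every $t\ge2$, the optimal redundancy $1-k/n$ is $(2+o(1))/r$ as $r\to\infty$. By contrast, the standard codes for parallel recovery have redundancy about $t/r$, and improving on their rate $r/(r+t)$ is raised as an open problem in [3].

Sequential recovery pays for its rate with time, since repairs wait for one another. The basic question behind the comparison is therefore how much redundancy is needed to finish in a given number of rounds.

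### A. Our Contribution

Let $R_\ell(r,t)$ be the supremum of the rates of linear codes, of any length and over any field, that recover any $t$ erasures in $\ell$ rounds with locality $r$ (Definition 3). For an integer $\kappa\ge0$, put
$$M_\ell(\kappa)=\kappa\sum_{j=0}^{\ell-1}(\kappa-1)^j,\qquad\text{with }0^0=1 .$$

**Theorem 1.** *Let $t,\ell\ge1$.*

1. *We have*
$$\sqrt{24}\,t^{\frac1{2\ell}}-22\le\liminf_{r\to\infty}r\big(1-R_\ell(r,t)\big)\le\limsup_{r\to\infty}r\big(1-R_\ell(r,t)\big)\le\sqrt{24}\,t^{\frac1{2\ell}}+7 .$$
2. *If $\kappa\in\{2,3,4\}$ and $M_\ell(\kappa-1)<t\le M_\ell(\kappa)$, then $\lim_{r\to\infty}r(1-R_\ell(r,t))=\kappa$.*

The required size of $r$ depends only on the coefficient of $1/r$. So the result can also be read as a statement about repair time that holds for all $t$ at once.

**Corollary 2.** *Fix $f$ and let $r\ge r_0(f)$. For every $t$, the least number of rounds in which a linear code of locality $r$ and redundancy at most $f/r$ can recover any $t$ erasures is*

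1. *$\lceil t/2\rceil$, if $2\le f<3$;*
2. *$\lceil\log_2(1+t/3)\rceil$, if $3\le f<4$;*
3. *for $t\ge2$, between $\frac{\log t}{\log((f+23)^2/24)}$ and $\big\lceil\frac{\log t}{\log((f-7)^2/24)}\big\rceil$, if $f\ge12$.*

In particular, for large $r$, every rate-optimal sequential code needs $t/2$ rounds, and an exponential speed-up occurs exactly at redundancy $3/r$.

The upper bound on the rate rests on a structure theorem for an arbitrary linear code of redundancy $O(1/r)$. Outside a small set of coordinates, all its low-weight parity checks decompose into pieces from one family with bounded overlaps. The construction combines checks of three sizes, and uses the small checks to cancel erasures in the large ones.

### B. Related Work

General parallel recovery was introduced by Pamies-Juarez, Hollmann and Oggier [5]. Song and Yuen [6] noted the lack of a rate bound for this class. Its subclasses are better understood. Local MDS codes [7] and the availability codes of [8] have rate $r/(r+t)$. Rate bounds for availability appear in [9]–[11], but they use disjoint recovering sets, which parallel recovery does not require. For $\ell<t$, we know of no published bound that improves the first-order term $2/r$ of [4]. Yavari and Esmaeili [12] count the repair steps of particular constructions.

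Several ideas are borrowed. Codes of large girth were used for local repair in [4], [13], and the tree count in Theorem 11 goes back to Gallager [14]. The random choice of rows in Lemma 7 adapts the argument of [9] to the transposed parity-check matrix, as was done for regular matrices in [10], [11]. Our atoms resemble the kernels of Füredi's delta-system method [15]. The counting step in Lemma 5 is the minimal-fragment argument of Park and Pham [16]. All proofs below are self-contained.

### C. Organization

Section II gives the definitions and two combinatorial lemmas. Section III proves the upper bound on the rate. Section IV presents an example, which is generalized in Section V, where Theorem 1 and Corollary 2 are proved. Section VI concludes the paper.

### D. Notations

We write $[n]=\{1,\dots,n\}$, and also call coordinates *points*. The field $\mathbb F$ is arbitrary. The support of a vector $c$ is $\operatorname{supp}c$. For a set $U$ of coordinates, $\pi_U$ is the map that sets the coordinates in $U$ to zero. Expectation is denoted by $\mathbb E$.

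## II. Preliminary

### A. Recovery in Rounds

A *local check* of an $[n,k]$ linear code $\mathcal C$ is a vector $c\in\mathcal C^\perp$ with $|\operatorname{supp}c|\le r+1$.

**Definition 3.** For $E\subseteq[n]$, let $E_0=E$. Obtain $E_j$ from $E_{j-1}$ by deleting every $i$ for which some local check $c$ has $\operatorname{supp}c\cap E_{j-1}=\{i\}$. We call $\mathcal C$ an *$(n,k,r,t,\ell)$-LRC* if $E_\ell=\emptyset$ whenever $|E|\le t$.

The cases $\ell=1$ and $\ell=t$ are the parallel and sequential LRCs of [3].

A set $B\subseteq[n]\setminus\{i\}$ *blocks* $i$ if every local check that is nonzero at $i$ is nonzero somewhere on $B$. If $i\in E_{j-1}$ and a subset of $E_{j-1}$ blocks $i$, then $i\in E_j$.

### B. Two Combinatorial Lemmas

**Lemma 4.** *Let $\mathcal X$ be a family of subsets of $[n]$ with each point in at most $K$ members, and let $\delta>0$. Every $G_0\subseteq[n]$ has a subset $G$ with $|G|\ge|G_0|-\delta Kn$ such that each $X\in\mathcal X$ either misses $G$ or satisfies $|X\cap G|\ge\delta|X|$.*

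*Proof.* While some $X$ has a positive number of remaining points that is smaller than $\delta|X|$, delete those points. Each $X$ is treated at most once, and $\sum_X|X|\le Kn$. ∎

**Lemma 5.** *For $s\ge1$ and $0<\varepsilon<1$, there is $\Delta=\Delta(s,\varepsilon)$ with the following property. For every subspace $V\subseteq\mathbb F^N$, there are $U\subseteq[N]$ with $|U|\le\varepsilon N$ and a family $\mathcal F\subseteq\pi_UV$ such that:*

1. *each member of $\mathcal F$ has weight at most $s$, and each coordinate lies in the supports of at most $\Delta$ members;*
2. *if $v\in V$ has weight at most $s$, then $\pi_Uv$ is a linear combination of members of $\mathcal F$ whose supports lie in $\operatorname{supp}v$.*

*Proof.* Let $q=\varepsilon/(6s)$. Choose $U_1,\dots,U_s\subseteq[N]$ by putting each coordinate in each set independently with probability $q$. Let $V_0=V$ and $V_j=\pi_{U_j}V_{j-1}$.

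Fix $j$, the space $V_{j-1}$, and a coordinate $x$. Let $\mathcal S$ consist of the supports of vectors of $V_{j-1}$ that contain $x$ and have size at most $s$. Let $\mathcal T_{j,x}$ consist of the inclusion-minimal sets among $\{S\setminus U_j:S\in\mathcal S\}$. We claim that
$$\mathbb E|\mathcal T_{j,x}|\le(2/q)^s. \tag{1}$$

For every set $A$ that contains a member of $\mathcal S$, fix one such member $S(A)$. If $T\in\mathcal T_{j,x}$ and $A=U_j\cup T$, then $S(A)\setminus U_j\subseteq T$. Minimality gives equality, so $T\subseteq S(A)$. Hence each $A$ arises from at most $2^s$ pairs $(U_j,T)$. Since $\Pr(U_j=A\setminus T)\le q^{-s}\Pr(U_j=A)$, summing over $A$ proves (1).

For each $j$, $x$ and $T\in\mathcal T_{j,x}$, select a vector of $V_j$ with support $T$. By Markov's inequality, there is an outcome with $|\bigcup_jU_j|\le\varepsilon N/2$ and at most $3s(2/q)^sN$ selected vectors. Put $\Delta=6s^2(2/q)^s/\varepsilon$. Let $U$ be $\bigcup_jU_j$ together with the coordinates that lie in more than $\Delta$ selected supports. There are at most $\varepsilon N/2$ of the latter. Let $\mathcal F$ be the image of the selected vectors under $\pi_U$. Then 1) holds.

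For 2), start with $v_0=v$. Given $v_{j-1}\in V_{j-1}$, put $v_j=0$ if $\pi_{U_j}v_{j-1}=0$. Otherwise choose $x$ in the support of $\pi_{U_j}v_{j-1}$. This support contains some $T\in\mathcal T_{j,x}$, and $x\in T$. Obtain $v_j\in V_j$ from $\pi_{U_j}v_{j-1}$ by subtracting the multiple of the selected vector that cancels coordinate $x$. The support shrinks at each step, so $v_s=0$. Applying $\pi_U$ gives 2). ∎

## III. An Upper Bound on the Code Rate

Throughout this section, fix real numbers $0<f<F$, and let $\mathcal C$ be any $[n,k]$ linear code with
$$n-k\le fn/r .$$
We first study its local checks, and then use their structure to find erasure patterns that take many rounds. Put
$$\sigma=\frac{F-f}{32F},\qquad K=\Big\lceil\frac{2f}{\sigma}\Big\rceil,\qquad\tau=\frac{(F+22)^2}{24},\qquad\delta=\frac{\sigma}{K(F+1)^2}.$$
Fix $0<\eta\le1/100$ so small that
$$\eta K\le\sigma,\qquad2^\tau\eta\le\frac\delta2,\qquad\frac{(1+4\eta)(f+\eta)}{1-\eta}\le\frac{f+F}2. \tag{2}$$

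Let $D$ be the span of the local checks, and let $m=\dim D\le fn/r$. Choose an $m\times n$ matrix $H$ whose rows are local checks forming a basis of $D$. Let $H_p$ be its $p$th column, and let $\Sigma_p=\operatorname{supp}H_p\subseteq[m]$.

### A. Atoms

We split almost every column into parts, each of which is shared with many other columns.

**Lemma 6.** *Let $\theta(\cdot)$ be any function from the positive integers to $(0,1)$. There is an integer $L$, bounded in terms of $f,F$ and $\theta(\cdot)$, for which the following holds with $\theta=\theta(L)$. There are a set $P$ of at least $(1-4\sigma)n$ points and a family of subsets $X\subseteq P$, called* atoms, *each with a nonempty set of rows $Q_X$, such that:*

- **(A1)** *For $p\in P$, we have $|\Sigma_p|\le K$, and the sets $Q_X$ with $X\ni p$ partition $\Sigma_p$.*
- **(A2)** *$r/L\le|X|\le r+1$.*
- **(A3)** *Each row outside $Q_X$ lies in $\Sigma_p$ for at most $\theta r$ points $p\in X$. Distinct atoms share at most $\theta r$ points.*
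- **(A4)** *Let $W_X$ be the span of the vectors $H_p|_{Q_X}$, $p\in X$. A proper subspace of $W_X$ contains $H_p|_{Q_X}$ for at most $\eta|X|$ points $p\in X$.*

*Proof.* Put $\eta_0=\eta\sigma/K$ and $\theta_1=1$, and define recursively
$$\Lambda_j=(2K/\theta_j+1)^{2K},\qquad L_j=\Big\lceil\frac{Kf\Lambda_j}{\sigma^2\eta_0^K}\Big\rceil,\qquad\theta_{j+1}=\min\{\theta_j,\theta(L_j)\}.$$

Since $\sum_p|\Sigma_p|\le2fn$, at most $\sigma n$ points have $|\Sigma_p|>K$. Discard them. The *overlap* of two rows is the number of remaining points $p$ for which $\Sigma_p$ contains both.

Call $p$ *$j$-unstable* if two rows of $\Sigma_p$ have overlap in $[\theta_{j+1}r,\theta_jr)$. Each point is $j$-unstable for at most $K^2$ values of $j$. So for some $j\le\lceil K^2/\sigma\rceil$, at most $\sigma n$ points are $j$-unstable. Fix this $j$, put $L=L_j$, and discard these points too, without recomputing overlaps.

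Join two rows if their overlap is at least $\theta_jr$. This graph has maximum degree at most $2K/\theta_j$. A connected set of at most $K$ rows can be traversed by a walk of at most $2K$ steps, so there are at most $m\Lambda_j$ such sets. For each such set $Q$, consider the remaining points $p$ for which $Q$ is a connected component of the graph induced on $\Sigma_p$.

As long as at least $\sigma r/(f\Lambda_j)$ of these points are unassigned, choose a subspace $W\subseteq\mathbb F^Q$ that maximizes
$$\eta_0^{\dim W}\cdot\#\{p\text{ unassigned}:H_p|_Q\in W\}.$$
Assign the points counted here to a new set $X^0$, with row set $Q$. Comparison with $W=\mathbb F^Q$ gives $|X^0|\ge\eta_0^K\sigma r/(f\Lambda_j)$. By maximality, a proper subspace of $W$ accounts for at most $\eta_0|X^0|$ points of $X^0$.

At most $\sigma n$ points are left unassigned for some $Q$, and we discard them. Apply Lemma 4 with parameter $\sigma/K$ to the remaining points and the sets $X^0$. This gives $P$, with $|P|\ge(1-4\sigma)n$. The atoms are the nonempty sets $X=X^0\cap P$.

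Property (A1) holds by construction. Since $|X|\ge(\sigma/K)|X^0|$ and $X$ lies in the support of a row, (A2) and (A4) follow.

For (A3), suppose that $p\in X$ and $A\in\Sigma_p\setminus Q_X$, and take $A'\in Q_X$. These rows are not joined and $p$ is not unstable, so their overlap is less than $\theta_{j+1}r\le\theta r$. Every point of $X$ involves $A'$, so the first assertion follows. If distinct atoms $X,X'$ meet, then $Q_X$ and $Q_{X'}$ are disjoint. The second assertion follows by taking $A\in Q_{X'}$. ∎

From now on, $o(1)$ denotes a quantity that tends to zero as $\theta\to0$ and $r\to\infty$, with $f,F,L$ fixed, uniformly in the code and the field. We choose $\theta(L)$ small enough for the estimates below. As $L$ is bounded, they all hold for $r\ge r_0(f,F)$. Note that $\sum_X|X|\le Kn$, so there are at most $KLn/r$ atoms.

### B. Representation of the Local Checks

Let $Z_X$ be the dual space of $W_X$, and let $Z=\bigoplus_XZ_X$. For $z\in Z$ and $p\in X$, write $z_X(p)$ for the value of $z_X$ at $H_p|_{Q_X}$. By (A4), a nonzero $z_X$ vanishes at no more than $\eta|X|$ points of $X$.

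The *support* of $z$ is the set of atoms with $z_X\ne0$. Its *size* is $w(z)=\sum_{X:z_X\ne0}|X|$. Put $w_0=(1+4\eta)r$.

For a local check $c$, define $z(c)\in Z$ as follows. If some element of $Z_X$ agrees with $c$ on at least $(1-2\eta)|X|$ points of $X$, let $z(c)_X$ be that element. It is unique by (A4). Otherwise let $z(c)_X=0$.

**Lemma 7.** *There is $P_1\subseteq P$ with $|P_1|\ge(1-5\sigma)n$ such that:*

1. *$w(z(c))\le w_0$ for every local check $c$;*
2. *$c_p=\sum_{X\ni p}z(c)_X(p)$ for every local check $c$ and every $p\in P_1$;*
3. *the vectors $z(c)$ span a space of dimension at most $\frac{f+\eta}{1-\eta}\cdot\frac nr$.*

*Proof.* If $z(c)_X\ne0$, then $c$ is nonzero on at least $(1-3\eta)|X|$ points of $X$. For any $j\le2L+1$ such atoms, (A3) gives
$$r+1\ge(1-3\eta)\sum|X|-j^2\theta r,$$
and hence $\sum|X|\le w_0$. By (A2), $j=2L+1$ is impossible. This proves 1).

For 2) and 3), we compare $z(c)$ with a random linear map.

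*Step 1: Reading the atoms.* A *frame* of $X$ is a set of points whose vectors $H_p|_{Q_X}$ form a basis of $W_X$. By (A4), we can greedily choose $n_X\ge|X|/(2K)$ disjoint frames. For a chosen frame $I$, put $N(I)=\bigcup_{p\in I}\Sigma_p\setminus Q_X$, so that $|N(I)|\le K^2$.

Let $\varepsilon>0$ be a constant depending on $f,F,L$, to be fixed below. Put each row in a set $U$ independently with probability $\varepsilon$. Call $I$ *active* if $N(I)\subseteq U$ and an independent coin with success probability $\varepsilon^{K^2-|N(I)|}$ succeeds. Each frame is then active with probability $q=\varepsilon^{K^2}$.

By (A3), the activity of a frame of $X$ is correlated with that of at most $K^2\theta r$ other frames of $X$. The number of active frames therefore has variance at most $n_X(1+K^2\theta r)=o(n_X^2)$. By Chebyshev's inequality, it is at least $qn_X/2$ with probability $1-o(1)$. In that case, choose an active frame $I_X$ uniformly at random. Otherwise call $X$ *unread*. A given frame is chosen with probability at most $2/n_X\le4K/|X|$.

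Define a linear map $\zeta:D\to Z$ by letting $\zeta(c)_X$ agree with $c$ on $I_X$, with $\zeta(c)_X=0$ if $X$ is unread. For a fixed local check $c$,
$$\mathbb E\,w(\zeta(c))\le\sum_X|X|\cdot|X\cap\operatorname{supp}c|\cdot\frac{4K}{|X|}\le8K^2r .$$
Call $c$ *tame* if $w(\zeta(c))\le8K^2r/\eta$. Each local check is tame with probability at least $1-\eta$.

*Step 2: The errors have small support.* Let $Y_0$ be the union of the unread atoms. For $c\in D$ and $p\in P\setminus Y_0$, put
$$\Psi(c)_p=c_p-\sum_{X\ni p}\zeta(c)_X(p).$$

Suppose that $c=yH$, where $y$ vanishes on $U$. For $p\in I_X$, we have $c_p=y|_{Q_X}\cdot H_p|_{Q_X}$, because $N(I_X)\subseteq U$. So $\zeta(c)_X$ is the functional given by $y|_{Q_X}$, and (A1) shows that $\Psi(c)=0$. Hence the linear map $\Psi$ has rank at most $|U|$.

If $c$ is tame, then $\Psi(c)$ has weight at most $10K^2r/\eta$. Let $Y_1$ be the union of the supports of $\Psi(c)$ over all tame $c$. Choosing a basis among these vectors gives $|Y_1|\le10K^2r|U|/\eta$. Thus $Y=Y_0\cup Y_1$ satisfies $\mathbb E|Y|\le10\varepsilon K^2fn/\eta+o(n)$. We fix $\varepsilon$ so that
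$$\mathbb E|Y|\le\frac{\eta^2\sigma n}{K^2L}. \tag{3}$$

*Step 3: Comparison.* Call $X$ *spoiled* if $|X\cap Y|>\eta|X|$. The spoiled atoms have total size at most $K|Y|/\eta$.

Let $c$ be tame and let $X$ be unspoiled. The support of $\zeta(c)$ has at most $8K^2L/\eta$ atoms. By (A3), those other than $X$ cover only $o(|X|)$ points of $X$. At the remaining points of $X\setminus Y$, we have $c_p=\zeta(c)_X(p)$. Therefore
$$z(c)_X=\zeta(c)_X\qquad\text{for tame }c\text{ and unspoiled }X. \tag{4}$$

Let $Y^+$ be the union of $Y$ and the spoiled atoms, and let $P_1=\{p\in P:\Pr(p\in Y^+)<1/2\}$. By (3),
$$|P\setminus P_1|\le2(1+K/\eta)\,\mathbb E|Y|\le\sigma n .$$
Given $p\in P_1$ and a local check $c$, there is an outcome in which $c$ is tame and $p\notin Y^+$. In that outcome $\Psi(c)_p=0$, and (4) proves 2).

Finally, suppose that $z(c_1),\dots,z(c_N)$ are linearly independent. By (4), those with $c_j$ tame lie in $\zeta(D)+\bigoplus_{X\text{ spoiled}}Z_X$. This space has dimension at most $m+K^2L|Y|/(\eta r)$. Taking expectations and using (3) gives $(1-\eta)N\le(f+\eta)n/r$, which proves 3). ∎

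### C. Pieces and Loads

Choose a basis of each $Z_X$. Then $Z$ has at most $K^2Ln/r$ coordinates, and each $z(c)$ has at most $s=2KL$ nonzero coordinates. Apply Lemma 5 to the span of the vectors $z(c)$, with $\varepsilon=\sigma/(2K^2L)$.

Discard every atom that has a coordinate in the resulting set $U$. These atoms contain at most $\sigma n$ points. Remove those points from $P_1$ to obtain $P_2$. Set the components at discarded atoms to zero in every $z(c)$ and in every member of $\mathcal F$. The resulting nonzero members of $\mathcal F$ of size at most $w_0$ are called *pieces*.

Statements 1) and 2) of Lemma 7 remain true on $P_2$. The span of the pieces satisfies the bound in 3). Moreover, every $z(c)$ is a linear combination of pieces supported inside its own support.

Call two atoms *close* if they are equal, or if they lie in the supports of two pieces, possibly the same piece, whose supports intersect. Each atom is close to at most $\Delta'=1+(K\Delta s)^2$ atoms. This constant depends only on $f,F,L$.

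For a piece $y$, put $\|y\|=w(y)/w_0\le1$. For an atom $X$, let $S_X$ be the span of the components $y_X$ of all pieces, and let $\nu_X=\dim S_X$. For $1\le j\le\nu_X$, define
$$a_j(X)=\min\big\{a:\dim\operatorname{span}\{y_X:\|y\|\le a\}\ge j\big\}.$$
If $\nu_X\ge1$, fix a piece $y$ with $y_X\ne0$ and $\|y\|=a_1(X)$, and put $v_X=y_X$. The *cost* of $z=z(c)$ at $X$ is

- $0$, if $z_X=0$;
- $a_1(X)$, if $z_X$ is a nonzero multiple of $v_X$;
- $a_2(X)$, otherwise.

The *minima* of a point $p$ are the numbers $a_j(X)$ with $X\ni p$ and $j\le\nu_X$, counted with multiplicity. The *load* $\lambda(p)$ is the sum of their reciprocals. Let $x_1(p)\ge x_2(p)$ be the two largest reciprocals, where a missing one is taken to be $0$. The *type* of $p$ is the pair $(\lfloor x_1(p)\rfloor+1,\lfloor x_2(p)\rfloor+1)$.

**Lemma 8.** *There is a nonempty set $G\subseteq P_2$, all of whose points have the same type, such that:*

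1. *Every $p\in G$ has $\lambda(p)\le F$. No two of its atoms are close, and $v_X(p)\ne0$ for all $X\ni p$ with $\nu_X\ge1$.*
2. *For every local check $c$, the costs of $z(c)$ at pairwise non-close atoms sum to at most $1$.*
3. *Let $X$ meet $G$. Suppose we are given at most $\tau$ "old" points and at most $2^\tau$ nonzero elements of $Z_X$. Then $G\cap X$ contains a new point at which none of these elements vanishes, and whose atoms other than $X$ are not close to any atom of an old point.*

*Proof.* Choose a basis $\mathcal B$ of the span of the pieces greedily, in order of increasing size. Every piece is a combination of members of $\mathcal B$ of no greater size. Hence the $j$th smallest $b\in\mathcal B$ with $b_X\ne0$ has $\|b\|\le a_j(X)$. By Lemma 7 and (2),
$$\sum_p\lambda(p)\le\sum_X|X|\sum_{b\in\mathcal B:\,b_X\ne0}\frac1{\|b\|}=w_0|\mathcal B|\le\frac{f+F}2\,n .$$
So at least $16\sigma n$ points have load at most $F$.

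At most $6\sigma n$ points lie outside $P_2$. At most $(KLn/r)\Delta'\theta r\le\sigma n$ points lie in two close atoms. At most $\eta Kn\le\sigma n$ points are zeros of some $v_X$. Thus at least $8\sigma n$ points of $P_2$ satisfy 1), and they have at most $(F+1)^2$ types.

Apply Lemma 4 with parameter $\delta$ to the largest type class. We obtain a nonempty set $G$ such that $|G\cap X|\ge\delta|X|$ whenever $X$ meets $G$. The conditions in 3) exclude at most
$$\tau+2^\tau\eta|X|+\tau K\Delta'\theta r<\delta|X|$$
points of $X$. This proves 3).

For 2), write $z=z(c)$ as a combination of pieces supported inside its support. If $z_X\ne0$, then one of these pieces has $y_X\ne0$. If $z_X$ is not a multiple of $v_X$, we can also require that $y_X$ is not a multiple of $v_X$. In both cases $\|y\|$ is at least the cost at $X$. Pieces chosen for non-close atoms have disjoint supports, so the costs sum to at most $w(z)/w_0\le1$. ∎

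Let $\nu_X\ge1$. A subset $J\subseteq G\cap X$ is in *general position* if any $\nu_X$ or fewer of its points give linearly independent evaluations on $S_X$. A nonzero element of $S_X$ then vanishes at no more than $\nu_X-1$ points of $J$.

By 1), a single point is in general position. By 3), any such $J$ with $|J|\le\tau$ can be extended by one point. Indeed, for every $I\subseteq J$ with $|I|<\nu_X$, take a nonzero element of $S_X$ that vanishes on $I$, and require it to be nonzero at the new point.

### D. Upper Bound for $(n,k,r,t,\ell)$-LRC

**Theorem 9.** *Let $0<f<F$ and $r\ge r_0(f,F)$. Every $(n,k,r,t,\ell)$-LRC with $n-k\le fn/r$ satisfies*
$$t<\Big(\frac{(F+22)^2}{24}\Big)^{\ell}. \tag{5}$$
*If $F<4$, it also satisfies*
$$t\le M_\ell(\lfloor F\rfloor). \tag{6}$$

*Proof of (5).* Let $(\xi_1,\xi_2)$ be the common type of the points of $G$. Every minimum of a point of $G$ exceeds $1/\xi_1$. Call a minimum *cheap* if it is at most $1/\xi_2$. Each point of $G$ has at most one cheap minimum.

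We distinguish two cases.

- Case I: $\xi_1\le2\xi_2$. Put $\xi=\xi_1$.
- Case II: $\xi_1>2\xi_2$. Put $\xi=\xi_2$.

In both cases let $x=\min\{\xi_1,2\xi_2\}$.

*Choice of a blocking set.* Fix $i\in G$. For each atom $X\ni i$ with $\nu_X\ge1$, put
$$b_X=\lfloor(1-a_1(X))\xi\rfloor+1,$$
and choose $b_X+\nu_X-1$ points of $G\cap X$ in general position. In Case II, whenever such a point $e$ has an atom $X'\ne X$ with $a_1(X')$ cheap, also choose one point $e'\in G\cap X'$. Let $B(i)$ be the set of all chosen points.

We choose these points one at a time by Lemma 8(3), treating $i$ and all earlier choices as old. The count below shows that there are always fewer than $\tau$ old points. Consequently, all distinct atoms of the points of $B(i)\cup\{i\}$ are pairwise non-close.

*Size of $B(i)$.* The atom $X$ accounts for at most $(1-a_1(X))x+2\nu_X$ chosen points. Hence
$$|B(i)|\le\sum_a\big((1-a)x+2\big),$$
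where $a$ runs over the minima of $i$. The two smallest minima contribute at most $x+2$ each. Every other minimum contributes at most $(x/4+2)/a$, since $a(1-a)\le1/4$ and $a\le1$. The reciprocals of these other minima sum to at most
$$F-(\xi_1-1)-(\xi_2-1)\le F+2-\tfrac32x .$$
Therefore
$$
\begin{aligned}
|B(i)|&\le2(x+2)+\Big(\frac x4+2\Big)\Big(F+2-\frac{3x}2\Big)\\
&=2F+8+\frac{(F-2)x}4-\frac{3x^2}8\\
&\le2F+8+\frac{(F-2)^2}{24}<\tau-1 .
\end{aligned}
$$

*The set $B(i)$ blocks $i$.* Suppose that a local check $c$ is nonzero at $i$ and vanishes on $B(i)$. Let $z=z(c)$. By Lemma 7(2), some atom $X\ni i$ has $z_X\ne0$. By general position, $z_X(e)\ne0$ for at least $b_X$ of the points $e$ chosen in $X$.

Fix such an $e$. Since $c_e=0$, another atom $X'\ni e$ has $z_{X'}\ne0$. We claim that some atom introduced with $e$ or $e'$ has cost greater than $1/\xi$.

In Case I, the atom $X'$ has this property. In Case II, it has this property unless $a_1(X')$ is cheap and $z_{X'}$ is a multiple of $v_{X'}$, because $e$ has at most one cheap minimum. In that remaining situation, $e'$ was chosen in $X'$, and $z_{X'}(e')\ne0$. Since $c_{e'}=0$, a further atom $X''\ni e'$ has $z_{X''}\ne0$. The point $e'$ already has the cheap minimum $a_1(X')$, so the cost at $X''$ exceeds $1/\xi_2$. This proves the claim.

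Different points $e$ give different atoms. Together with $X$, they have total cost greater than $a_1(X)+b_X/\xi>1$. This contradicts Lemma 8(2).

*The erasure pattern.* Choose $i\in G$, and put
$$E^{(0)}=\{i\},\qquad E^{(j+1)}=E^{(j)}\cup\bigcup_{p\in E^{(j)}}B(p).$$
These sets lie in $G$, and $|E^{(\ell)}|<\tau^\ell$. If $E^{(\ell)}$ is erased, then by induction $E^{(\ell-j)}$ is still erased after $j$ rounds. So $i$ is not recovered in $\ell$ rounds, and $t<|E^{(\ell)}|$. ∎

*Proof of (6).* Let $\kappa=\lfloor F\rfloor$. All minima are at most $1$, so $\sum_{X\ni p}\nu_X\le\kappa$ for $p\in G$.

We build a tree of depth at most $\ell$ whose nodes are labelled by points of $G$, with repetitions allowed. Start from any root. Consider a node $p$ of depth less than $\ell$, and an atom $X\ni p$ with $\nu_X\ge1$, other than the atom through which this node was reached. Extend $\{p\}$ to a set $J\subseteq G\cap X$ of $\nu_X+1$ points in general position. The other points of $J$ become children of $p$, reached through $X$.

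The root has at most $\kappa$ children, and every other node has at most $\kappa-1$. So the set $E$ of labels has size at most $1+M_\ell(\kappa)$.

Let $p$ be a node of depth less than $\ell$, and let $c$ be a local check with $c_p\ne0$. Some atom $X\ni p$ has $z(c)_X\ne0$. Let $J\ni p$ be the set belonging to $X$, either created at this node or inherited from its parent. By general position, $z(c)_X(e)\ne0$ for some $e\in J\setminus\{p\}$.

If $c_e=0$, then another atom $X'\ni e$ has $z(c)_{X'}\ne0$. The costs at $X$ and $X'$ sum to at least
$$a_1(X)+a_1(X')\ge\frac4{1/a_1(X)+1/a_1(X')}\ge\frac4{\lambda(e)}>1,$$
which contradicts Lemma 8. Thus $p$ is blocked by the labels of its parent, siblings and children.

Now erase $E$. By induction, all nodes of depth at most $\ell-j$ are still erased after $j$ rounds. The root is therefore not recovered, and $t<|E|\le1+M_\ell(\kappa)$. ∎

## IV. An Example

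Before the general construction, we show how checks of unequal sizes save redundancy. Take four partitions of the coordinates, into blocks of sizes $d,2d,2d,2d$ respectively, and require the symbols in each block to sum to zero. Assume that the incidence graph between any eight coordinates and the blocks is a forest. Such partitions exist by Lemma 10 below.

Let $r+1=3d$, and suppose that $i$ is one of at most eight erasures. The four blocks through $i$ lead into four disjoint branches of the forest. One branch, starting at a block $v$, contains at most one other erasure.

If it contains none, the check of $v$ recovers $i$. If it contains one erasure $e$, subtract from the check of $v$ the check of another block through $e$, chosen so that one of the two blocks has size $d$. The difference has weight at most $3d$ and meets the erased set only in $i$.

So eight erasures are recovered in one round, with redundancy at most $5/(2d)=7.5/(r+1)$. The rate exceeds $r/(r+8)$ when $r>104$.

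## V. Construction of $(n,k,r,t,\ell)$-LRC

The following lemma uses the standard proof that a free product of finite groups is residually finite.

**Lemma 10.** *For integers $d_1,\dots,d_\kappa\ge2$ and $t\ge1$, there is a finite set $\Omega$ with $\kappa$ partitions, the $j$th into blocks of size $d_j$, such that the incidence graph between any $t$ or fewer elements and the blocks is a forest.*

*Proof.* Let $\Gamma_j$ be a cyclic group of order $d_j$. Let $\mathcal W$ be the set of reduced words with at most $t$ letters in the free product of these groups. Here a letter is a nonidentity element of some $\Gamma_j$, and consecutive letters come from different groups.

Let $\Gamma_j$ act by left multiplication on those of its orbits that lie entirely in $\mathcal W$, and trivially on the rest of $\mathcal W$. Let $\Omega$ be the permutation group generated by these actions. A nonempty word in $\mathcal W$ sends the empty word to that word, so it is not the identity of $\Omega$.

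In particular, each $\Gamma_j$ embeds in $\Omega$. Take its left cosets as the $j$th partition. A cycle through at most $t$ elements would express the identity as a nonempty word in $\mathcal W$, which is impossible. ∎

Over any field, define a code with coordinate set $\Omega$ by requiring the symbols in every block to sum to zero. Its redundancy is at most $\sum_j1/d_j$.

**Theorem 11.** *If $\kappa\ge2$, all $d_j=r+1$, and $t\le M_\ell(\kappa)$, then this code is an $(n,k,r,t,\ell)$-LRC with rate at least $1-\kappa/(r+1)$.*

*Proof.* Suppose that $|E|\le t$ and $i\in E_\ell$. Root the tree containing $i$ at $i$. Every block through a member of $E_j$ contains another member of $E_{j-1}$. So for $1\le j\le\ell$, the $j$th generation of coordinates contains at least $\kappa(\kappa-1)^{j-1}$ members of $E_{\ell-j}$. This gives $|E|>M_\ell(\kappa)$, a contradiction. ∎

**Theorem 12.** *Let $h,u,d\ge2$ satisfy $(2h-1)d\le r+1$ and $t\le((u-1)h)^\ell$. Use $u+2$ partitions, with block sizes $d,2d,hd,\dots,hd$. The resulting code is an $(n,k,r,t,\ell)$-LRC with*
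$$\frac kn\ge1-\frac1d\Big(\frac32+\frac uh\Big).$$

*Proof.* Call the blocks of the first two partitions *small*, and the other blocks *large*.

*One round.* Consider the forest of the currently erased coordinates, rooted at an erased coordinate $i$. For a block $v$, let $\mu(v)$ be the number of erased coordinates that can be reached downwards from $v$ without passing through a large block other than $v$.

Define a check recursively by
$$c(v)=\mathbf 1_v-\sum_{e\text{ a child of }v}c(v_e),$$
where $v_e$ is a small child block of $e$. Such a block always exists. The check $c(v)$ equals $1$ at the parent of $v$ and vanishes at every other erased coordinate.

Choose the blocks $v_e$ to minimize the total size of the blocks used, and write this total as $\omega(v)d$. We claim that
$$
\omega(v)\le
\begin{cases}
1+2\mu(v),&v\text{ in the first partition},\\
\max\{2,\,1+2\mu(v)\},&v\text{ in the second partition},\\
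h+\mu(v),&v\text{ large}.
\end{cases}\tag{7}
$$

We use induction from the leaves. If $v$ is small, then $v_e$ belongs to the other small partition, and $\mu(v)=\sum_e(1+\mu(v_e))$. In the first case, $\omega(v)\le1+\sum_e(2+2\mu(v_e))=1+2\mu(v)$. In the second case, $\omega(v)\le2+\sum_e(1+2\mu(v_e))$. This equals $2$ if $v$ has no children, and is at most $1+2\mu(v)$ otherwise.

If $v$ is large, then a child $e$ has two small child blocks, with values $\mu_1$ and $\mu_2$. It contributes $1+\mu_1+\mu_2$ to $\mu(v)$. Its contribution to $\omega(v)$ is at most
$$\min\big\{1+2\mu_1,\ \max\{2,1+2\mu_2\}\big\}\le1+\mu_1+\mu_2 .$$
This proves (7).

It follows that $i$ is recovered in this round if some block $v\ni i$ has $\mu(v)\le h-1$, because then $c(v)$ has weight at most $(2h-1)d\le r+1$.

*Several rounds.* Suppose that $|E|\le t$ and $i\in E_\ell$. Root the tree of $E$ containing $i$ at $i$. For a coordinate $e$ of this tree, let $\mathcal D(e)$ consist of $e$ and all coordinates below its large child blocks.

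Let $e\in E_j$, where $j\ge1$. It has at least $u-1$ large child blocks. Apply the one-round result to $e$ and the erased set $E_{j-1}$. From each of these blocks, at least $h$ members $e'\in E_{j-1}$ are reached downwards without passing through another large block.

None of these members lies below a large child block of another. So the sets $\mathcal D(e')$ are disjoint subsets of $\mathcal D(e)\setminus\{e\}$. By induction, $|\mathcal D(e)|>((u-1)h)^j$. Taking $e=i$ contradicts $|E|\le t$. ∎

We can now prove the results stated in Section I.

*Proof of Theorem 1.* The lower bound in 1) follows from (5) by letting $F$ decrease to $f$.

For the upper bound, put $T=t^{1/\ell}$ and $s=\sqrt{2T/3}$. Choose
$$h=\max\{2,\lceil s\rceil\},\qquad u=\lceil T/h\rceil+1,\qquad d=\Big\lfloor\frac{r+1}{2h-1}\Big\rfloor .$$
Then $(u-1)h\ge T$ and $s\le h\le s+1.2$. Also $u\le T/s+2$, so
$$(2h-1)\Big(\frac32+\frac uh\Big)\le3h-\frac32+2u\le3s+\frac{2T}s+6.1=\sqrt{24T}+6.1 .$$
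Moreover, $(2h-1)d\ge r+3-2h\ge r-2\sqrt T$. Whenever $d\ge2$ and $r>2\sqrt T$, Theorem 12 therefore gives
$$R_\ell(r,t)\ge1-\frac{\sqrt{24T}+6.1}{r-2\sqrt T}. \tag{8}$$
This proves 1).

For 2), Theorem 11 shows that the upper limit is at most $\kappa$. If $f<\kappa$, choose $F$ with $\max\{f,\kappa-1\}<F<\kappa$. By (6), redundancy at most $f/r$ would force $t\le M_\ell(\kappa-1)$ for large $r$. So the lower limit is at least $\kappa$. ∎

*Proof of Corollary 2.* We have $M_\ell(2)=2\ell$ and $M_\ell(3)=3(2^\ell-1)$. Parts 1) and 2) follow from Theorem 11 and from (6) with $\lfloor F\rfloor=\lfloor f\rfloor$.

For 3), the lower bound is (5) with $F=f+1$. If $t^{1/\ell}\le(f-7)^2/24$, then the construction giving (8) has redundancy at most $f/r$, once $r$ is large in terms of $f$. This gives the upper bound. ∎

## VI. Conclusions and Future Work

We determined the trade-off between redundancy and the number of recovery rounds for linear LRCs of large locality. The coefficient of $1/r$ is $\sqrt{24}\,t^{1/(2\ell)}$, up to an absolute additive constant. Its exact values in the first three ranges are listed below.

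| Number of erasures | $\lim_{r\to\infty} r(1-R_\ell(r,t))$ |
|---|---|
| $2\le t\le2\ell$ | $2$ |
| $2\ell<t\le3\cdot2^\ell-3$ | $3$ |
| $3\cdot2^\ell-3<t\le2\cdot3^\ell-2$ | $4$ |

Several questions remain. The exact coefficient beyond these ranges is open, and Section IV shows that checks of equal size do not stay optimal. The threshold $r_0(f,F)$ comes from an iterated choice of scales and is very large, so an effective bound for moderate $r$ is desirable. We have not tried to minimize the code length. Finally, our upper bound uses linearity, and we do not prove that nonlinear or array codes obey the same trade-off.
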